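\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}

\begin{document}

\title[Log-concavity and $b^+$]{Log-concavity of the Duistermaat--Heckman
measure and $b^+$: short proofs of Lin's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin proved that every closed symplectic four-manifold $N$ with $b^+>1$ gives
rise to a Hamiltonian circle six-manifold whose fixed set is two copies of
$N$ and whose Duistermaat--Heckman function is not log-concave. We obtain
this theorem by cubing one explicit two-form.

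We also give short proofs of his positive results: log-concavity holds for
complexity two actions whose regular reduced spaces have $b^+=1$, and for
circle actions on six-manifolds with no four-dimensional fixed component of
$b^+>1$. No wall-crossing formula is used. Their place is taken by a
one-variable integral and by Morse theory on the orbit space.
\end{abstract}

\maketitle

\section{Introduction}

Let a torus $T$ act effectively on a closed connected symplectic manifold
$(M^{2n},\omega)$ with moment map $\Phi\colon M\to\ft^*$. The image under
$\Phi$ of the Liouville measure $\omega^n/n!$ is the
\textbf{Duistermaat--Heckman measure} \cite{DH82}, and its density $f$ is the
\textbf{Duistermaat--Heckman function}. The number $n-\dim T$ is the
\textbf{complexity} of the action.

The function $\log f$ is concave in the K\"ahler and projective settings, by
work of Graham \cite{Gr96} and Okounkov \cite{Ok96}. Ginzburg and Knutson
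conjectured that it is always concave, and Karshon \cite{Ka96} refuted this
with a circle action on a sphere bundle over $T^4$. Lin \cite{Lin08} then
found that in complexity two the matter is governed by $b^+$. His main
construction replaces $T^4$ by any closed symplectic four-manifold with
$b^+>1$, and preserves the Hard Lefschetz property. In the other direction, he
proved log-concavity when the regular reduced spaces have $b^+=1$, and showed
that in dimension six this condition can be read off the fixed set. This
article reproves all of these theorems. The statements are Lin's; our
contribution is to shorten the proofs and remove most of their prerequisites.

First, the construction. Lin makes the form on the base integral,
diagonalizes the intersection form over $\mathbb{Q}$, and then applies minimal
coupling, Thurston's nondegeneracy argument and the Duistermaat--Heckman
theorem. None of these steps is needed. Failure of log-concavity is an open
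condition on the Euler class, so an integral Euler class can be chosen for any
symplectic form $\omega_0$ on the base. On the sphere bundle we then write
down $\omega_0+\epsilon\,d(h\theta)$, and its cube displays both its
nondegeneracy and the function $f$. Up to conventions this is the form at
which Lin arrives. Reading everything off the cube is what Karshon did over
$T^4$, on a noncompact space which she then compactified by cutting.

Second, the walls of the moment polytope. Between the walls, log-concavity is
linear algebra once $b^+=1$. Across them, both \cite{Lin08} and the later paper
\cite{LP15} quote an inequality of Graham \cite{Gr96}, which rests on the
Guillemin--Lerman--Sternberg jump formula \cite{GLS88}. In complexity one, Cho
and Kim \cite{CK12} use cutting and orbifold localization instead. We obtain
the inequality without computing any jump. Locally $f$ is assembled from
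integrals $\int_\psi^\infty\rho\,d\tau$ with $\rho\geq0$ smooth and $\psi$
convex, and the slope of such an integral can only jump down.

Third, the invariance of $b^+$ in dimension six. Lin observes that for
semi-free actions it follows from the description of wall-crossing by blow-ups
and blow-downs \cite{GS89}. In general the reduced spaces are orbifolds.
Rather than use weighted blow-ups \cite{Go01}, he combines Metzler's
wall-crossing formulas for the signature and the Poincar\'e polynomial with an
orbifold Chern--Hirzebruch--Serre theorem \cite{Me00}. We keep the idea of the
semi-free argument, that exceptional spheres are negative, but compare the two
reduced spaces with the orbit space lying between them. This works for all
weights at once. Morse theory was used in a similar spirit by Li \cite{Li03}
to compare fundamental groups of reduced spaces.

Section \ref{prelim} lists the classical facts that we use. Section
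\ref{construction} contains the construction, and Section \ref{lefschetz}
checks the Hard Lefschetz property; these two sections need only the notation
of Section \ref{forms}. Section \ref{concavity} proves the positive results.

\section{Preliminaries}\label{prelim}

\subsection{Intersection forms}\label{forms}

Cohomology has real coefficients, closed manifolds are connected, and
$S^1=\R/\Z$. Our sign convention is
$\iota_{\xi_M}\omega=-d\langle\Phi,\xi\rangle$. For a quadratic form, possibly
degenerate, $b^+$ denotes the largest dimension of a positive definite
subspace. For a closed symplectic four-manifold or four-orbifold $Y$, we write
$Q(x,y)=\int_Y xy$ for the intersection form on $H^2(Y)$, taken with the
symplectic orientation, and put $b^+(Y)=b^+(Q)$. Poincar\'e duality holds for
such $Y$, so $Q$ is nondegenerate.

\subsection{The moment map and the Duistermaat--Heckman function}

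Let $M$, $T$ and $\Phi$ be as in the introduction.

\begin{itemize}
\item[(F1)] \emph{Convexity} \cite{At82,GS82}. The image $\Delta=\Phi(M)$ is a
convex polytope, and the critical values lie in finitely many hyperplanes.
Each function $\langle\Phi,\xi\rangle$ has connected level sets, and its local
extrema are global.

\item[(F2)] \emph{Local normal form} \cite{GS84,Ma85}. If $p$ has stabilizer
$H$, a neighborhood of its orbit is isomorphic to a neighborhood of the orbit
of $[1,0,0]$ in a model $T\times_H(\fh^0\times\C^m)$, where
$\fh^0\subset\ft^*$ annihilates the Lie algebra of $H$. In the model,
\[
\Phi([g,\nu,z])=\Phi(p)+\nu+\textstyle\sum_j|z_j|^2w_j
\]
for some $w_j\in\ft^*$, and Liouville measure is induced by Haar measure on
$T$ and Lebesgue measure on $\fh^0\times\C^m$.

\item[(F3)] \emph{Linear variation} \cite{DH82}. At a regular value
$a\in\Delta$, the reduced space $M_a=\Phi^{-1}(a)/T$ is a closed orbifold with
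a symplectic form $\omega_a$. If the complexity is two, then for each
$v\in\ft^*$ there is a class $c\in H^2(M_a)$ such that, for small $t$,
\[
f(a+tv)=\tfrac12\,Q([\omega_a]+tc,\,[\omega_a]+tc).
\]
\end{itemize}
We also use that a smooth function of $(\nu,z)$ which is invariant under the
rotation of each $z_j$ is a smooth function of $\nu,|z_1|^2,\dots,|z_m|^2$
\cite{Sch75}.

\subsection{Morse theory for circle actions}

For $T=S^1$, the function $\Phi$ is Morse--Bott and its critical set is the
fixed set. The positive normal bundle of a fixed component $F$ is the sum of
the normal weight bundles of positive weight. Denote its disc bundle by
$D_F^+$. We need only the basic theorem of equivariant Morse theory
\cite{Wa69}.

\begin{itemize}
\item[(F4)] Between consecutive critical values the level sets are
equivariantly isotopic. Just above the minimum they are normal sphere bundles
of the minimum. If $a<a_0<b$ are close to a non-extremal critical value $a_0$,
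then $\Phi^{-1}[a,b]$ equivariantly deformation retracts onto $\Phi^{-1}(b)$
with the disjoint disc bundles $D_F^+$, $F\subset\Phi^{-1}(a_0)$, attached
along their boundaries. At an isolated fixed point, $D^+_F$ may be taken to be
a coordinate disc in the chart (F2).
\end{itemize}

\section{Main construction}\label{construction}

\begin{theorem}[{\cite[Theorem 3.1]{Lin08}}]\label{main}
Let $(N,\omega_0)$ be a closed symplectic four-manifold with $b^+>1$. Then
some $S^2$-bundle $M\to N$ carries a symplectic form and a Hamiltonian circle
action such that the fixed set consists of two copies of $N$, and $\log f$ is
strictly convex on the whole moment image.
\end{theorem}

\begin{proof}
Put $w=[\omega_0]$. The classes $c\in H^2(N)$ with
\begin{equation}\label{cone}
Q(c,c)\,Q(w,w)>2\,Q(c,w)^2
\end{equation}
form an open cone. It is nonempty, because $b^+>1$ provides a class of
positive square orthogonal to $w$. So it contains a rational class, and hence
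an integral class $c$.

Choose a Hermitian line bundle $L\to N$ with a unitary connection whose
angular form $\theta$, defined off the zero section, satisfies
$d\theta=\gamma$ for a two-form $\gamma$ on $N$ representing $c$. (We omit
pullbacks from the notation.) Let $M$ be the unit sphere bundle of
$L\oplus\R$, and let $h\colon M\to[-1,1]$ be the $\R$-coordinate. The circle
acts by rotating $L$, and its fixed set is the two sections $h=\pm1$.

In a local unitary trivialization, $\theta=d\varphi/2\pi+\alpha$, with
$\varphi$ the polar angle and $\alpha$ a one-form on the base. Since
$dh\wedge d\varphi$ is the area form of the unit sphere, $\sigma=dh\wedge\theta$
extends smoothly over the poles and is an area form on every fiber. Therefore
\[
\omega=\omega_0+\epsilon\,d(h\theta)=(\omega_0+\epsilon h\gamma)+\epsilon\sigma
\]
is a smooth, closed, invariant two-form on $M$. Its contraction with the
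generator of the action is $-d\Phi$, where $\Phi=\epsilon h$. As $\sigma^2=0$
and $\dim N=4$,
\begin{equation}\label{cube}
\frac{\omega^3}{3!}=\frac12(\omega_0+\Phi\gamma)^2\wedge\epsilon\sigma .
\end{equation}
Take $\epsilon>0$ so small that $\omega_0+t\gamma$ is nondegenerate on $N$ for
$|t|\le\epsilon$. Then \eqref{cube} vanishes nowhere, so $\omega$ is
symplectic. On each fiber, $\Phi$ pushes $\epsilon\sigma=d\Phi\wedge\theta$
forward to Lebesgue measure on $[-\epsilon,\epsilon]$, so \eqref{cube} also
gives
\[
f(t)=\frac12\int_N(\omega_0+t\gamma)^2
=\frac12Q(w,w)+t\,Q(c,w)+\frac{t^2}{2}Q(c,c),\qquad |t|\le\epsilon .
\]
This polynomial does not depend on $\epsilon$, and \eqref{cone} says exactly
that $(\log f)''(0)>0$. Hence $(\log f)''>0$ on $[-\epsilon,\epsilon]$ for all
small $\epsilon$.
\end{proof}

\section{Examples with the Hard Lefschetz property}\label{lefschetz}

A closed symplectic manifold $(M^{2n},\omega)$ has the Hard Lefschetz property
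if multiplication by $[\omega]^k$ is an isomorphism $H^{n-k}(M)\to H^{n+k}(M)$
for $1\le k\le n$. By Poincar\'e duality it is enough to check injectivity,
and the case $k=n$ is automatic.

\begin{theorem}[{\cite[Theorem 4.1]{Lin08}}]\label{HL}
If $(N,\omega_0)$ in Theorem \ref{main} has the Hard Lefschetz property, then
so does $(M,\omega)$ for all small $\epsilon$.
\end{theorem}

\begin{proof}
We follow Lin's computation, which is shortened by knowing the ring $H^*(M)$
exactly. By Leray--Hirsch, $H^*(M)$ is free over $H^*(N)$ on $1$ and
$\eta=[d(h\theta)]$. The form $(h^2-1)\theta$ is smooth on $M$, and
$(d(h\theta))^2-\gamma^2=d\big((h^2-1)\theta\wedge\gamma\big)$. Thus
$\eta^2=c^2$.

For $x\in H^1(M)=H^1(N)$ we get $[\omega]^2x=2\epsilon\,wx\,\eta$, which by
hypothesis vanishes only if $x=0$. For $x\in H^2(N)$ and $\lambda\in\R$,
\[
[\omega](x+\lambda\eta)=(wx+\epsilon\lambda c^2)+(\epsilon x+\lambda w)\eta .
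\]
If this vanishes, then $x=-\lambda w/\epsilon$ and
$\lambda(w^2-\epsilon^2c^2)=0$. For small $\epsilon$ this forces $\lambda=0$
and $x=0$.
\end{proof}

\begin{example}
A K3 surface is simply connected and K\"ahler, with $b^+=3$. The resulting
sphere bundle $M$ is simply connected and Hard Lefschetz, while $\log f$ is
strictly convex.
\end{example}

\section{Log-concavity in complexity two}\label{concavity}

The boundary of $\Delta$ has measure zero, so we regard $f$ as a function on
the interior. Call a function \emph{semiconcave} if it becomes concave after
subtracting $K|x|^2$ for some constant $K$. Such a function is continuous, and
its restriction $g$ to a line has one-sided derivatives with $g'_+\le g'_-$.
The following lemma therefore contains Graham's inequality.

\begin{lemma}\label{semiconcave}
Near every interior point $a$ of $\Delta$, the Duistermaat--Heckman measure
has a positive semiconcave density.
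\end{lemma}

\begin{proof}
Translate so that $a=0$. By a finite partition of unity near $\Phi^{-1}(0)$,
it suffices to treat $\Phi_*(\chi\,\omega^n)$, where $\chi\ge0$ is smooth, is
compactly supported in a chart (F2) centered at some $p\in\Phi^{-1}(0)$, and
has $\chi(p)>0$. Integrate over $T$ and over the arguments of the $z_j$, and
put $s_j=|z_j|^2$. Our measure becomes the push-forward of a smooth, compactly
supported density $\rho\ge0$ on the cone $C=\fh^0\times[0,\infty)^m$, with
$\rho(0)>0$, under the linear map
\[
A(\nu,s)=\nu+\textstyle\sum_j s_jw_j .
\]

We have $A(C)=\ft^*$. Otherwise this convex cone lies in a half-space, so some
$\langle\Phi,\xi\rangle$ with $\xi\ne0$ has a local minimum at $p$; by (F1)
this puts $0$ on the boundary of $\Delta$. If $m=0$, then $A$ is the identity
and we are done. If $m>0$, take $e'$ in the interior of $C$ and $e''\in C$ with
$Ae''=-Ae'$. Then $e=e'+e''$ is interior to $C$, and $Ae=0$.

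Choose linear coordinates $(x,y,\tau)$, with $\tau\in\R$, in which
$A(x,y,\tau)=x$ and $e=(0,0,1)$. Each $s_j$ is positive on $e$, so the
inequality $s_j\ge0$ is a linear lower bound on $\tau$. Thus
$C=\{\tau\ge\psi(x,y)\}$, where $\psi$ is a maximum of $m$ linear functions.
Up to a positive constant, the density we seek is
\[
x\longmapsto\int G(x,y)\,dy,\qquad\text{where}\quad
G(x,y)=\int_{\psi(x,y)}^\infty\rho(x,y,\tau)\,d\tau .
\]
It is positive near $0$, since $G\ge0$ is continuous and $G(0,0)>0$.

Now fix $y$ and let $x$ move along a line at unit speed. Then $\psi$ is convex
and piecewise affine with bounded slope, and away from its corners
\[
G'=\int_\psi^\infty\rho'\,d\tau-\rho(x,y,\psi)\,\psi' .
\]
Between the corners, $G''\le 2K$ for a constant $K$ independent of $y$ and of
the line. At a corner $\psi'$ jumps up, so $G'$ can only jump down. Hence
$G(x,y)-K|x|^2$ is concave in $x$. As $G$ vanishes for $y$ outside a bounded
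set, integrating over that set finishes the proof.
\end{proof}

\begin{theorem}[{cf.\ \cite[Theorem 5.1]{Lin08}}]\label{positive}
Suppose that an effective Hamiltonian torus action on a closed symplectic
manifold has complexity two, and that $b^+(M_a)=1$ for every regular value
$a\in\Delta$. Then $\sqrt f$ is concave. In particular, $f$ is log-concave.
\end{theorem}

\begin{proof}
By Lemma \ref{semiconcave}, $f$ is continuous. By (F1) it is therefore enough
to consider its restriction $g$ to a line containing only finitely many
critical values. At a regular value $a$ on the line, (F3) gives
\[
4g^{3/2}(\sqrt g)''=2gg''-(g')^2
=Q([\omega_a],[\omega_a])\,Q(c,c)-Q([\omega_a],c)^2 .
\]
This Gram determinant is at most $0$, since otherwise $[\omega_a]$ and $c$
would span a positive definite plane. At the remaining points, Lemma
\ref{semiconcave} gives $g>0$ and $g'_+\le g'_-$, so the slope of $\sqrt g$
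does not increase there either.
\end{proof}

It remains to determine $b^+(M_a)$ in dimension six.

\begin{lemma}\label{crossing}
For an effective Hamiltonian circle action on a closed symplectic
six-manifold, $b^+(M_a)$ is the same for all regular values $a\in\Delta$.
\end{lemma}

\begin{proof}
By (F4) we need only compare $M_a$ and $M_b$ for $a<a_0<b$ close to a
non-extremal critical value $a_0$. Both lie in the orbit space
$X=\Phi^{-1}[a,b]/S^1$. By (F1), each fixed component $F$ at level $a_0$ has
weights of both signs. So $F$ is a surface with signs $(+,-)$, or a point with
signs $(+,-,-)$ or $(+,+,-)$.

Delete from $X$ the images of small invariant tubular neighborhoods $U_F$ of
these components. What remains is a compact oriented five-orbifold, bounded by
$M_b$, $-M_a$ and the links $\partial U_F/S^1$. Each link is null-homologous
in $X$, since $\overline{U}_F/S^1$ deformation retracts onto $F$ and
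$H_4(F)=0$. Thus $[M_a]=[M_b]$ in $H_4(X)$, and the intersection forms of
$M_a$ and $M_b$ pull back to one and the same form $q$ on $H^2(X)$. We show
that $b^+(M_b)=b^+(q)$. Reversing the action then gives $b^+(M_a)=b^+(q)$.

By (F4), $X$ deformation retracts onto $M_b$ with the spaces $D_F^+/S^1$
attached. If $F$ has just one positive weight, then $D_F^+/S^1=F\times[0,1]$
is attached along one end, and can be collapsed. Otherwise $F$ is a point with
weights $(k_1,k_2,-k_3)$, where all $k_i>0$, and $D_F^+/S^1$ is the cone on the
weighted projective line $E_F=S^3/S^1\subset M_b$, a topological two-sphere.
Hence a class in $H^2(M_b)$ extends to $X$ exactly when it vanishes on all the
$E_F$. In other words, the image of $H^2(X)$ in $H^2(M_b)$ is $V^\perp$, where
$V$ is spanned by the Poincar\'e duals of the $E_F$.

In the chart at $F$, the sphere $E_F$ is given by $z_3=0$. Its normal
orbibundle is therefore $\mathcal O(-k_3)$, of degree $-k_3/(k_1k_2)<0$. Since
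the $E_F$ are disjoint, $V$ is negative definite. So
$b^+(M_b)=b^+(Q|_{V^\perp})=b^+(q)$.
\end{proof}

\begin{theorem}[{\cite[Theorems 5.3 and 5.5]{Lin08}}]\label{six}
Consider a nontrivial Hamiltonian circle action on a closed symplectic
six-manifold, with minimum $F_{\min}$ and maximum $F_{\max}$. Put
$\beta(F)=b^+(F)$ if $\dim F=4$, and $\beta(F)=1$ if $\dim F\le2$. Then
\begin{itemize}
\item[a)] no fixed component other than $F_{\min}$ and $F_{\max}$ can have
dimension four;
\item[b)] $\beta(F_{\min})=b^+(M_a)=\beta(F_{\max})$ for every regular value
$a\in\Delta$.
\end{itemize}
Consequently, $f$ is log-concave if there is no four-dimensional fixed
component, or if there is one with $b^+=1$.
\end{theorem}

\begin{proof}
Dividing the circle by a finite subgroup, we may assume that the action is
effective. A four-dimensional fixed component has a single normal weight, so
it is a local extremum, and (F1) gives a).

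For b), by Lemma \ref{crossing} and symmetry, it suffices to show that
$b^+(M_a)=\beta(F)$ for $F=F_{\min}$ and $a$ just above $\Phi(F)$. By (F4),
$S=\Phi^{-1}(a)$ is the normal sphere bundle of $F$. If $\dim F=4$, then
$M_a=S/S^1=F$, and the orientations agree because $\omega_a\to\omega|_F$ as
$a\to\Phi(F)$.

If $\dim F\le2$, the fiber of $S$ is $S^3$ or $S^5$, so the composite
$H^2(F)\to H^2(M_a)\to H^2(S)$ is an isomorphism. By the Gysin sequence of the
locally free action on $S$, the kernel of the second map is spanned by the
Euler class. Thus the image of $H^2(F)$ has codimension at most one in
$H^2(M_a)$. The form $Q$ vanishes on this image, as $H^4(F)=0$. Hence
$b^+(M_a)\le1$, and the class $[\omega_a]$ gives equality.

The last assertion follows from b) and Theorem \ref{positive}.
\end{proof}

\begin{remark}
Together, Theorems \ref{main} and \ref{six} give Lin's dichotomy. The oriented
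manifold underlying a closed symplectic four-manifold occurs as a fixed
component of a closed Hamiltonian circle six-manifold with non-log-concave
Duistermaat--Heckman function if and only if it has $b^+>1$.
\end{remark}

\begin{thebibliography}{GLS88}

\bibitem[At82]{At82} M. F. Atiyah, \emph{Convexity and commuting
Hamiltonians}, Bull. London Math. Soc. \textbf{14} (1982), 1--15.

\bibitem[CK12]{CK12} Y. Cho and M. K. Kim, \emph{Log-concavity of complexity
one Hamiltonian torus actions}, C. R. Math. Acad. Sci. Paris \textbf{350}
(2012); arXiv:1109.3115.

\bibitem[DH82]{DH82} J. J. Duistermaat and G. J. Heckman, \emph{On the
variation in the cohomology of the symplectic form of the reduced phase
space}, Invent. Math. \textbf{69} (1982), 259--268.

\bibitem[Go01]{Go01} L. Godinho, \emph{Blowing up symplectic orbifolds}, Ann.
Global Anal. Geom. \textbf{20} (2001), 117--162.

\bibitem[Gr96]{Gr96} W. Graham, \emph{Logarithmic convexity of push-forward
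measures}, Invent. Math. \textbf{123} (1996), 315--322.

\bibitem[GLS88]{GLS88} V. Guillemin, E. Lerman and S. Sternberg, \emph{On the
Kostant multiplicity formula}, J. Geom. Phys. \textbf{5} (1988), 721--750.

\bibitem[GS82]{GS82} V. Guillemin and S. Sternberg, \emph{Convexity properties
of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.

\bibitem[GS84]{GS84} V. Guillemin and S. Sternberg, \emph{A normal form for
the moment map}, in: Differential Geometric Methods in Mathematical Physics
(Jerusalem, 1982), Reidel, 1984.

\bibitem[GS89]{GS89} V. Guillemin and S. Sternberg, \emph{Birational
equivalence in the symplectic category}, Invent. Math. \textbf{97} (1989),
485--522.

\bibitem[Ka96]{Ka96} Y. Karshon, \emph{Example of a non-log-concave
Duistermaat--Heckman measure}, Math. Res. Lett. \textbf{3} (1996), 537--540;
arXiv:dg-ga/9606007.

\bibitem[Li03]{Li03} H. Li, \emph{$\pi_1$ of Hamiltonian $S^1$ manifolds},
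Proc. Amer. Math. Soc. \textbf{131} (2003); arXiv:math/0203075.

\bibitem[Lin08]{Lin08} Y. Lin, \emph{The log-concavity conjecture for the
Duistermaat--Heckman measure revisited}, Int. Math. Res. Not. IMRN (2008);
arXiv:math/0703297. Theorem numbers refer to the arXiv text.

\bibitem[LP15]{LP15} Y. Lin and \'A. Pelayo, \emph{Log-concavity and
symplectic flows}, Math. Res. Lett. \textbf{22} (2015); arXiv:1207.1335.

\bibitem[Ma85]{Ma85} C.-M. Marle, \emph{Mod\`ele d'action hamiltonienne d'un
groupe de Lie sur une vari\'et\'e symplectique}, Rend. Sem. Mat. Univ.
Politec. Torino \textbf{43} (1985), 227--251.

\bibitem[Me00]{Me00} D. Metzler, \emph{A wall-crossing formula for the
signature of symplectic quotients}, Trans. Amer. Math. Soc. \textbf{352}
(2000), 3495--3521.

\bibitem[Ok96]{Ok96} A. Okounkov, \emph{Brunn--Minkowski inequality for
multiplicities}, Invent. Math. \textbf{125} (1996), 405--411.

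\bibitem[Sch75]{Sch75} G. W. Schwarz, \emph{Smooth functions invariant under
the action of a compact Lie group}, Topology \textbf{14} (1975), 63--68.

\bibitem[Wa69]{Wa69} A. G. Wasserman, \emph{Equivariant differential
topology}, Topology \textbf{8} (1969), 127--150.

\end{thebibliography}

\end{document}
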